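\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\title[Global solvability on the interval]{The Unified Method: Global Solvability of Non-linearizable Problems on the Interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The unified method reduces the Dirichlet and Neumann problems for the cubic nonlinear Schr\"odinger equation on an interval to a Riemann--Hilbert problem, once the unknown boundary values have been found. For zero initial data, Lenells and Fokas showed that these values obey a closed system of nonlinear integral equations, which can be solved formally for small data. We extend the system to arbitrary smooth initial data and prove that it has exactly one smooth solution on every finite time interval, for compatible data of any size and for both signs of the nonlinearity. This answers a question of Fokas and Its. The main step is a bound, obtained from the Lax pair, on the mass that can enter through the boundary. It also shows that the focusing cubic equation with inhomogeneous Dirichlet data is globally well-posed in $H^1(0,L)$, which was previously known for focusing nonlinearities up to $|q|^{4/3}q$.
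\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The unified method of \cite{F} was applied to the nonlinear Schr\"odinger (NLS) equation on the interval by Fokas and Its \cite{FI}. It represents the solution $q(x,t)$ through a Riemann--Hilbert problem built from six spectral functions. Four of them depend on both $q$ and $q_x$ at an endpoint, although only one of these can be prescribed. Fokas and Its derived a nonlinear system for the missing boundary values and left the global existence of its solution open. Lenells and Fokas \cite{LF} corrected the system, expressed it through the eigenfunctions of the Lax pair, and treated the Neumann problem as well. Their main result, \cite[Theorem 3.1]{LF}, concerns zero initial data. Its proof starts from a smooth solution of the NLS, and the resulting system is then solved as a formal power series in the amplitude. This does not decide whether the system has a solution for given data on a given time interval, or whether it has more than one.

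Here we settle both questions, with no restriction on the size of the data, the length of the time interval, or the sign of the nonlinearity, and we allow nonzero initial data. There are three ingredients: $(a)$ a form of the system valid for any initial datum; $(b)$ a Volterra estimate showing that it has no spurious solutions; $(c)$ global existence for the initial-boundary value problem itself.

The difficult case of $(c)$ is the focusing Dirichlet problem. For the nonlinearity $|q|^{p-2}q$, Bona, Sun and Zhang \cite{BSZ} proved global well-posedness in $H^1(0,L)$ for all $p\ge3$ in the defocusing case, but only for $3\le p\le 10/3$ in the focusing case. The focusing cubic equation, $p=4$, is covered on the half-line \cite{CB,BSZ}; see \cite{FLL} for recent work on half-spaces. To our knowledge it has remained open on the interval. There the energy method allows the mass $M=\int|q|^2dx$ to grow at the rate $M^{3/2}$, which does not exclude blow-up. We use integrability to lower this rate to $M\log M$.

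Several ideas in the proof come from elsewhere. The logarithm of the transmission coefficient was used for a priori estimates in \cite{KVZ,KT}, and conservation laws depending on the spectral parameter were used for local smoothing in \cite{HKV}. The rank-one approximation in lemma \ref{doubling} is the one behind the avalanche principle of \cite{GS}, and the final dyadic summation is that of the sewing lemma \cite{Gu}. The step which appears to be new is to compare transfer matrices along horizontal and tilted lines of the $(x,t)$-plane as subharmonic functions of the spectral parameter.

In section \ref{prelsec} we fix notation and recall the asymptotics of the eigenfunctions. In section \ref{mainsec} we state the main theorem and derive it from global existence. In section \ref{globalsec} we reduce global existence to an estimate for the flux of mass, which is proved in section \ref{fluxsec}. Appendix \ref{smoothapp} contains the standard construction of smooth solutions.

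\section{Preliminaries}\label{prelsec}

We consider
\begin{equation}\label{nls}
iq_t+q_{xx}-2\lambda|q|^2q=0,\qquad \lambda=\pm1,\quad 0<x<L,\quad 0<t<T<\infty,
\end{equation}
with initial datum $q_0(x)=q(x,0)$ and boundary values
\[
g_0=q(0,t),\qquad h_0=q(L,t),\qquad g_1=q_x(0,t),\qquad h_1=q_x(L,t).
\]
The Dirichlet problem prescribes $q_0,g_0,h_0$, and the Neumann problem prescribes $q_0,g_1,h_1$. \emph{Smooth} means $C^\infty$ up to the boundary. Smooth data are \emph{compatible} if, at both corners, the Taylor series in $t$ of the prescribed boundary datum is the one that \eqref{nls} produces from $q_0$.

We put $M(t)=\int_0^L|q|^2dx$ and $M_0=\int_0^L|q_0|^2dx$. We write $k=\xi+i\eta$, denote the quadrants of the $k$-plane by $D_1,\dots,D_4$, and use the operator norm for matrices. For a function of $k$, $\bar f$ stands for $\overline{f(\bar k)}$.

\subsection{The eigenfunctions}
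Equation \eqref{nls} is the compatibility condition of $\Psi_x=U\Psi$, $\Psi_t=V\Psi$, where $\sigma_3=\diag(1,-1)$ and
\[
U=-ik\sigma_3+Q,\qquad V=-2ik^2\sigma_3+2kQ-iQ_x\sigma_3-i\lambda|q|^2\sigma_3,\qquad
Q=\begin{pmatrix}0&q\\ \lambda\bar q&0\end{pmatrix}.
\]
We take $\Psi$ entire in $k$ with $\det\Psi=1$. The datum $q_0$ defines $a(k)$ and $b(k)$ by
\[
X_0(k):=\Psi(0,0,k)\Psi(L,0,k)^{-1}=\begin{pmatrix}\bar a&b\\ \lambda\bar b&a\end{pmatrix}e^{ikL\sigma_3}.
\]

Now let $(g_0,g_1,h_0,h_1)$ be \emph{any} quadruple of smooth functions on $[0,T]$. Let $V^0$ and $V^L$ be obtained from $V$ by replacing $(q,q_x)$ with $(g_0,g_1)$ and $(h_0,h_1)$. For $\nu=0,L$, let $Z^\nu_t=V^\nu Z^\nu$ and $Z^\nu(0,k)=I$. Denote the second columns of $e^{-2ik^2t}Z^0$ and $e^{-2ik^2t}Z^L$ by $(\Phi_1,\Phi_2)^{\mathsf T}$ and $(\varphi_1,\varphi_2)^{\mathsf T}$. Equivalently,
\begin{equation}\label{Phi}
\begin{aligned}
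\Phi_1(t,k)&=\int_0^te^{4ik^2(t'-t)}\bigl[-i\lambda|g_0|^2\Phi_1+(2kg_0+ig_1)\Phi_2\bigr](t',k)\,dt',\\
\Phi_2(t,k)&=1+\lambda\int_0^t\bigl[(2k\bar g_0-i\bar g_1)\Phi_1+i|g_0|^2\Phi_2\bigr](t',k)\,dt',
\end{aligned}
\end{equation}
and $\varphi_1,\varphi_2$ satisfy the same equations with $h_0,h_1$ in place of $g_0,g_1$.

\subsection{The global relation}
For any quadruple, set $X=Z^0X_0(Z^L)^{-1}$ and $c=e^{ikL}X_{12}$, that is,
\begin{equation}\label{cdef}
c=\bar\Phi_2\bigl[b\bar\varphi_2e^{-4ik^2t}-\bar a\varphi_1e^{2ikL}\bigr]
+\Phi_1\bigl[a\bar\varphi_2-\lambda\bar b\varphi_1e^{4ik^2t+2ikL}\bigr].
\end{equation}
If the quadruple comes from a smooth solution with initial datum $q_0$, then
\begin{equation}\label{GR}
X(t,k)=\Psi(0,t,k)\Psi(L,t,k)^{-1}.
\end{equation}
This is the global relation in matrix form.

\subsection{Asymptotics}
The following expansions are standard; cf.\ \cite[section 2.3 and appendix B]{LF}. Fix $\gamma>0$ and substitute $\mathcal Fe^{-2ik^2t\sigma_3}$, with $\mathcal F=I+\sum_{j\ge1}\mathcal F_j(t)k^{-j}$, into $Z_t=V^\nu Z$. The off-diagonal parts of the $\mathcal F_j$ are found algebraically, and the diagonal parts by integrating from $t=0$. The series truncated after $j=5$, which we call $\mathcal F^\nu$, solves the equation up to $O(k^{-3})$. Hence Duhamel's formula gives, for any smooth quadruple and uniformly in $s,t\in[0,T]$,
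\begin{equation}\label{Zasy}
Z^\nu(t)Z^\nu(s)^{-1}=\mathcal F^\nu(t)e^{-2ik^2(t-s)\sigma_3}\mathcal F^\nu(s)^{-1}+O(k^{-3}),\qquad |\im k^2|\le\gamma.
\end{equation}
In the larger region $\im k^2\le\gamma$ it gives
\begin{equation}\label{Phiasy}
\begin{aligned}
\Phi_1&=\frac{g_0}{2ik}+\frac{g_1-2ig_0\omega_0}{4k^2}+e^{-4ik^2t}\Bigl(\frac{\alpha_1}{k}+\frac{\alpha_2(t)}{k^2}\Bigr)+O(k^{-3}),\\
\Phi_2&=1+\frac{\omega_0}{k}+O(k^{-2}),\qquad \omega_0(t)=i\lambda\int_0^t\im(\bar g_0g_1)\,dt',
\end{aligned}
\end{equation}
with coefficients $\alpha_1,\alpha_2$ that we shall not need. The same holds for $\varphi_1,\varphi_2$, with $h_0,h_1$ and $\omega_L=i\lambda\int_0^t\im(\bar h_0h_1)\,dt'$.

For a smooth solution, the same construction applied to $\Psi_x=U\Psi$ and \eqref{GR} gives a polynomial $\mathcal F(x,t,k)=I+O(1/k)$ in $1/k$, with smooth coefficients, such that
\begin{equation}\label{Xasy}
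X=\mathcal F(0,t,k)e^{ikL\sigma_3}\mathcal F(L,t,k)^{-1}+O(k^{-3}e^{|\eta|L}),\qquad k\to\infty,\ k\in\C.
\end{equation}
In particular,
\begin{gather}
c=\frac{g_0-h_0e^{2ikL}}{2ik}+\frac{g_1+\lambda Mg_0-(h_1-\lambda Mh_0)e^{2ikL}}{4k^2}+O\Bigl(\frac{1+|e^{2ikL}|}{k^3}\Bigr),\label{casy}\\
e^{ikL}X_{22}=1+\frac{i\lambda M}{2k}+O\Bigl(\frac{1+|e^{2ikL}|}{k^2}\Bigr).\label{dasy}
\end{gather}

\section{The Dirichlet and Neumann problems}\label{mainsec}

Our notation is as follows.
\begin{itemize}
\item $f_\pm(k)=f(k)\pm f(-k)$, \ $\Delta=e^{2ikL}-e^{-2ikL}$, \ $\Sigma=e^{2ikL}+e^{-2ikL}$.
\item $\tilde c=c-(g_0-h_0e^{2ikL})/(2ik)$, with $c$ given by \eqref{cdef}.
\item $\Gamma=\{k\in D_3:\im k^2=\gamma\}$, oriented from $-i\infty$ to $-\infty$, where $\gamma>0$ is arbitrary. This is our choice of the contour $\partial D_3^0$ of \cite{LF}. It passes below the zeros of $\Delta$, and $e^{\pm4ik^2t}$ is bounded on it.
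\item $\int_\Gamma$ is the limit as $r\to\infty$ of the integral over $\Gamma\cap\{|k|\le r\}$.
\end{itemize}

\begin{theorem}\label{main}
Let $\lambda=\pm1$ and $T<\infty$, and let the initial and boundary data be smooth and compatible. Then the Dirichlet problem and the Neumann problem each have a unique smooth solution $q$ on $[0,L]\times[0,T]$. Moreover, with $\Phi_j,\varphi_j,c$ defined by \eqref{Phi} and \eqref{cdef}, the following hold.
\begin{itemize}
\item[$(a)$] For the Dirichlet problem, exactly one pair of smooth functions $g_1,h_1$ on $[0,T]$ satisfies, for $0<t\le T$,
\begin{equation}\label{Dsys}
\begin{aligned}
g_1&=-\frac{\lambda M_0}2g_0+\frac4{\pi i}\int_\Gamma\Bigl\{\frac k\Delta(e^{-2ikL}\tilde c)_-+\frac k2\Phi_{1+}+\frac{ig_0}2\Phi_{2-}+\frac{g_0}{4i}\varphi_{2-}\Bigr\}dk,\\
h_1&=\frac{\lambda M_0}2h_0+\frac4{\pi i}\int_\Gamma\Bigl\{\frac k\Delta\tilde c_-+\frac k2\varphi_{1+}+\frac{ih_0}2\varphi_{2-}+\frac{h_0}{4i}\Phi_{2-}\Bigr\}dk.
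\end{aligned}
\end{equation}
It is $g_1=q_x(0,t)$, $h_1=q_x(L,t)$.
\item[$(b)$] For the Neumann problem, exactly one pair of smooth functions $g_0,h_0$ on $[0,T]$ satisfies, for $0<t\le T$,
\begin{equation}\label{Nsys}
g_0=\frac2\pi\int_\Gamma\Bigl\{\frac{(e^{-2ikL}c)_+}{\Delta}+\frac{\Phi_{1-}}2\Bigr\}dk,\qquad
h_0=\frac2\pi\int_\Gamma\Bigl\{\frac{c_+}{\Delta}+\frac{\varphi_{1-}}2\Bigr\}dk.
\end{equation}
It is $g_0=q(0,t)$, $h_0=q(L,t)$.
\end{itemize}
In both cases the system therefore determines the spectral functions of $q$:
\[
A=\bar\Phi_2(T,k),\quad B=-e^{4ik^2T}\Phi_1(T,k),\quad \mathcal A=\bar\varphi_2(T,k),\quad \mathcal B=-e^{4ik^2T}\varphi_1(T,k).
\]
\end{theorem}

\begin{remark}
If $q_0=0$, then $M_0=0$ and $c=\Phi_1\bar\varphi_2-\bar\Phi_2\varphi_1e^{2ikL}$. The identities
\[
(e^{\pm2ikL}f)_-=\tfrac12(\Sigma f_-\pm\Delta f_+),\qquad (e^{\pm2ikL}f)_+=\tfrac12(\Sigma f_+\pm\Delta f_-)
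\]
then turn the integrands in \eqref{Dsys} and \eqref{Nsys} into those of \cite[Theorem 3.1]{LF}. Thus theorem \ref{main} includes the unique global solvability of the system found there.
\end{remark}

\begin{proof}[Proof of theorem \ref{main}]
The existence and uniqueness of $q$ is theorem \ref{global} below, whose proof does not use this section.

Let $\rho(k)=e^{2|\eta|L}/|\Delta(k)|$. Since $|\Delta|^2=4(\sin^22\xi L+\sinh^22\eta L)$, we have
\begin{equation}\label{rho}
\rho\le C(1+|\eta|^{-1}),\qquad \int_\Gamma\rho\,|k|^{-2}|dk|<\infty.
\end{equation}
For the second bound, note that the integral of $\rho$ over a unit arc of $\Gamma$ is $O(\log|k|)$ as $k\to\infty$. The first bound shows that the integral of $\rho|k|^{-2}$ over the arc $\{k\in D_3:|k|=r,\ \im k^2\ge\gamma\}$ tends to zero. By Cauchy's theorem,
\begin{equation}\label{cauchy}
\int_\Gamma f\,dk=0\quad\text{if $f$ is analytic in $D_3$ and $f=O(\rho k^{-2})$ for $\im k^2\ge\gamma$.}
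\end{equation}

\emph{Reduction of the system.} In the variable $z=4k^2$, the contour $\Gamma$ is the line $\im z=4\gamma$, traversed from left to right. If $f$ is odd and entire, then $f\,dk$ is an entire function of $z$ times $dz$. Closing the contour downwards and using \eqref{Phiasy} and Jordan's lemma, we find for every smooth quadruple and every $t>0$ that
\[
\int_\Gamma\Phi_{1-}dk=\frac\pi2g_0,\qquad \int_\Gamma k\Phi_{1+}dk=\frac{i\pi}4(g_1-2ig_0\omega_0),\qquad \int_\Gamma\Phi_{2-}dk=i\pi\omega_0,
\]
and likewise for $\varphi$. Define
\begin{gather*}
\Lambda_0f=\int_\Gamma\frac k\Delta(e^{-2ikL}f)_-dk,\qquad \Lambda_Lf=\int_\Gamma\frac k\Delta f_-dk,\\
\tilde M(t)=M_0+2\int_0^t\im(\bar g_0g_1-\bar h_0h_1)\,dt'.
\end{gather*}
Then \eqref{Dsys} and \eqref{Nsys} are equivalent, respectively, to
\begin{align}
\Lambda_0\tilde c&=\frac{i\pi}8(g_1+\lambda\tilde Mg_0),& \Lambda_L\tilde c&=\frac{i\pi}8(h_1-\lambda\tilde Mh_0),\label{Dred}\\
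\Lambda_0(c/k)&=\frac\pi4g_0,& \Lambda_L(c/k)&=\frac\pi4h_0.\label{Nred}
\end{align}

\emph{Existence.} Suppose that $f$ is analytic for $k\neq0$ and
\[
f=(f_0-f_Le^{2ikL})k^{-2}+O\bigl(k^{-3}(1+|e^{2ikL}|)\bigr)
\]
with constants $f_0,f_L$. The integrand of $\Lambda_\nu f$ is then $-f_\nu/k+O(\rho k^{-2})$. Since $\int_\Gamma dk/k=-i\pi/2$, \eqref{cauchy} gives $\Lambda_\nu f=i\pi f_\nu/2$. For the boundary values of $q$ we have $\tilde M=M$, by \eqref{balance} below. Applying the observation to $\tilde c$ and $c/k$ and using \eqref{casy}, we obtain \eqref{Dred} and \eqref{Nred}.

\emph{Uniqueness.} Consider any smooth solution of the system, and mark with a superscript $\circ$ the quantities belonging to $q$. Put
\[
\begin{array}{llll}
y=c-c^\circ,& u_0=i(g_1-g_1^\circ),& u_L=i(h_1-h_1^\circ)&\text{in case }(a),\\[2pt]
y=(c-c^\circ)/(2k),& u_0=g_0-g_0^\circ,& u_L=h_0-h_0^\circ&\text{in case }(b),
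\end{array}
\]
and let $u=(u_0,u_L)$. In both cases, subtracting the reduced equations gives
\begin{equation}\label{diff}
\Lambda_\nu y=\frac\pi8u_\nu(t)+O\Bigl(\int_0^t|u|\,ds\Bigr),\qquad\nu=0,L.
\end{equation}

We now compute $\Lambda_\nu y$ directly. From $X_t=V^0X-XV^L$ we get
\[
X-X^\circ=\int_0^tZ^0(t)Z^0(s)^{-1}\bigl[(V^0-V^{0\circ})X^\circ-X^\circ(V^L-V^{L\circ})\bigr](s)\,Z^L(s)Z^L(t)^{-1}ds.
\]
After division by $2k$ in case $(b)$, the matrix $V^\nu-V^{\nu\circ}$ equals $\bigl(\begin{smallmatrix}0&u_\nu\\ \lambda\bar u_\nu&0\end{smallmatrix}\bigr)$ plus $k^{-1}\sigma_3$ times a smooth function of $s$ bounded by $C|u|$. Insert \eqref{Zasy} and, for $X^\circ$, \eqref{Xasy}. For $k\in\pm\Gamma$ this gives
\begin{equation}\label{yexp}
\begin{aligned}
y={}&\int_0^te^{-4ik^2(t-s)}(u_0-e^{2ikL}u_L)\,ds+\sum\alpha(t)\frac{e^{2i\epsilon'kL}}{k^p}\int_0^te^{4i\epsilon k^2(t-s)}f(s)\,ds\\
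&+O\Bigl(\frac{1+|e^{2ikL}|}{k^3}\int_0^t|u|\,ds\Bigr).
\end{aligned}
\end{equation}
The sum is finite. In each term $p\in\{1,2\}$, $\epsilon'\in\{0,1\}$, $\epsilon\in\{-1,0,1\}$, $\alpha$ is bounded, and $f$ is smooth with $|f|\le C|u|$.

If $p=1$, then $\epsilon=-1$. Indeed, $\epsilon=1$ requires an off-diagonal entry from each of $\mathcal F^0(t)$ and $\mathcal F^L(t)^{-1}$. The value $\epsilon=0$ requires one such entry and a diagonal entry of $\mathcal F^0(s)^{-1}[\,\cdots]\mathcal F^L(s)$. Each of these costs a factor $1/k$.

By Dirichlet's formula for Fourier integrals, the first term of \eqref{yexp} contributes
\[
-\int_\Gamma k\int_0^te^{-4ik^2(t-s)}u_\nu(s)\,ds\,dk=-\frac\pi8u_\nu(t)
\]
to $\Lambda_\nu y$. The remainder contributes $O(\int_0^t|u|)$, by \eqref{rho}. So does each term with $p=2$: its contribution is zero or $\pm\alpha\int_\Gamma k^{-1}\int_0^te^{4i\epsilon k^2(t-s)}f\,ds\,dk$, and the truncated integrals of $e^{i\epsilon z(t-s)}dz/z$ are uniformly bounded. A term with $p=1$ contributes $\alpha\,\mathcal Tf$, where
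\[
\mathcal Tf(t)=\int_\Gamma\frac\Theta\Delta\int_0^te^{-4ik^2(t-s)}f(s)\,ds\,dk,\qquad\Theta=\Sigma\text{ or }\Theta=2.
\]

Integration by parts shows that $\int_t^Te^{-4ik^2(t-s)}f\,ds=O(k^{-2})$ in $D_3$. By \eqref{cauchy} we may therefore replace $\int_0^t$ by $\int_0^T$ in $\mathcal Tf$. In the variable $z$ the multiplier is $\Theta/(8k\Delta)$. Since $|k\eta|\ge\im z/8$, \eqref{rho} bounds it by $C\sigma^{-1/2}$ for $\im z\ge\sigma\ge4\gamma$. The inner integral is $O(1/z)$ in horizontal strips, so the contour can be moved to $\im z=\sigma$. With $\|f\|_\sigma=\|e^{-\sigma t}f\|_{L^2(0,T)}$, Plancherel's theorem gives $\|\mathcal Tf\|_\sigma\le C\sigma^{-1/2}\|f\|_\sigma$.

Comparing with \eqref{diff}, we obtain $\|u\|_\sigma\le C(\sigma^{-1/2}+\sigma^{-1})\|u\|_\sigma$ with $C$ independent of $\sigma$. Hence $u=0$.
\end{proof}

\section{Global existence}\label{globalsec}

\begin{theorem}\label{global}
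Let $\lambda=\pm1$ and $T<\infty$.
\begin{itemize}
\item[$(a)$] For smooth compatible data, the Dirichlet and Neumann problems have unique smooth solutions on $[0,L]\times[0,T]$.
\item[$(b)$] Let $q_0\in H^1(0,L)$ and $g_0,h_0\in H^1(0,T)$, with $g_0(0)=q_0(0)$ and $h_0(0)=q_0(L)$. Then the Dirichlet problem has a unique solution in $C([0,T];H^1(0,L))$. Its norm is bounded in terms of $L$, $T$ and the norms of the data, and it depends on the data in a locally Lipschitz way.
\end{itemize}
\end{theorem}

\begin{remark}
In $(b)$, solutions are understood as in \cite{BSZ}, as limits of $H^2$ solutions, and the case $\lambda=1$ is contained in that paper. We do not treat data below $H^1$. Since the proof uses the Lax pair, it says nothing about the other focusing powers $p>10/3$.
\end{remark}

The focusing Dirichlet case rests on the following estimate.

\begin{proposition}\label{flux}
Let $\lambda=-1$ and $\beta\ge1$. There are constants $C$ and $N_0$, depending only on $L$ and $\beta$, with the following property. Let $q$ be a smooth solution on $[0,L]\times J$, where $J$ is a compact interval of length $\tau$. Let $N\ge N_0$ and $\theta=\tau+N^{-1/2}$. Suppose that $M\le N$ and $|g_0|,|h_0|\le\beta$ on $J$, and that
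\[
\|\dot g_0\|_{L^2(J)}\le\beta,\qquad \|g_1\|_{L^2(J)}^2\le\beta\theta N^3.
\]
Then
\[
\Bigl|\int_J\bar g_0g_1\,dt\Bigr|\le C\theta N\log N.
\]
\end{proposition}

\begin{proof}[Proof of theorem \ref{global}]
By lemma \ref{smooth}, part $(a)$ follows from an a priori $H^1$ bound for smooth solutions on $[0,T']$, uniform in $T'\le T$. Let $K=\int_0^L|q_x|^2dx$ and $E=K+\lambda\int_0^L|q|^4dx$. Then
\begin{equation}\label{balance}
\dot M=2\im(\bar g_0g_1-\bar h_0h_1),\qquad \dot E=2\re(\dot{\bar h}_0h_1-\dot{\bar g}_0g_1).
\end{equation}
We also have
\begin{equation}\label{GN}
\|q\|_\infty^2\le C\bigl(M+(MK)^{1/2}\bigr),\qquad \int_0^L|q|^4dx\le C(M^2+M^{3/2}K^{1/2}).
\end{equation}

\emph{The Neumann problem.} Let $Y=E-2\re(\bar h_0h_1-\bar g_0g_1)+C_0(1+M^3)$. By \eqref{GN}, $Y\ge K/2+M^3+1$ if $C_0$ is large. Hence $\|q\|_\infty\le CY^{1/3}$, and \eqref{balance} gives $\dot Y\le C(1+M^2)\|q\|_\infty\le CY$. Thus $Y$ is bounded.

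\emph{The Dirichlet problem.} Constants now depend only on $L$, $T$ and the $H^1$ norms of the data. We begin with the usual multiplier argument; cf.\ \cite{BSZ}. With $\Pi=|q_x|^2-\lambda|q|^4-\im(\bar qq_t)$, equation \eqref{nls} gives
\[
\partial_t\im(\bar qq_x)+\partial_x\Pi=0,\qquad \int_0^L\Pi\,dx=K+E-\re(\bar h_0h_1-\bar g_0g_1).
\]
Multiplying the first identity by $x-L/2$ and integrating, we get
\[
\frac L2\bigl(\Pi|_{x=0}+\Pi|_{x=L}\bigr)=\int_0^L\Pi\,dx-\frac d{dt}\int_0^L\Bigl(x-\frac L2\Bigr)\im(\bar qq_x)\,dx.
\]
Let $\mathcal K(t)=1+\sup_{[0,t]}\max(K,E)$. For an interval $J\subset[0,t]$ of length $\tau$, it follows that
\begin{equation}\label{trace}
\int_J(|g_1|^2+|h_1|^2)\,dt'\le C\Bigl(1+\tau\mathcal K(t)+\bigl(\mathcal K(t)\sup_JM\bigr)^{1/2}\Bigr).
\end{equation}
Poincar\'e's inequality gives $M\le C\mathcal K$, so the right side is at most $C\mathcal K(t)$. By \eqref{balance}, $E(t)\le C\mathcal K(t)^{1/2}$. If $\lambda=1$, then $K\le E$, and $\mathcal K$ is bounded.

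Let $\lambda=-1$, and suppose that $M\le N$ on $[0,t]$, with $N\ge1$. From $K=E+\int|q|^4dx$ and \eqref{GN} we get $\mathcal K(t)\le CN^3$. Hence the right side of \eqref{trace} is at most $C(\tau N^3+N^2)\le C\theta N^3$. For large $N$, proposition \ref{flux} thus applies on every $J\subset[0,t]$. By the symmetry $x\mapsto L-x$, it applies at both endpoints.

Let $t_n$ be the first time at which $M=2^n$. If $n$ is large and $t_n$ exists, we take $J=[t_{n-1},t_n]$ and $N=2^n$ and obtain from \eqref{balance}
\[
2^{n-1}\le C\bigl(t_n-t_{n-1}+2^{-n/2}\bigr)2^nn.
\]
Hence $t_n-t_{n-1}\ge1/(4Cn)$ for all $n$ beyond a fixed constant. The harmonic series diverges and $t_n\le T$, so $n$ is bounded. Therefore $M$ and $\mathcal K$ are bounded, which proves $(a)$.

For $(b)$ we use \cite[Theorem 1.2(i)]{BSZ} with $s=1$ and $p=4$. It states that data as in $(b)$ have a unique solution in $C([0,T_*];H^1)$, where $T_*>0$ depends only on a bound for their norms, and that the solution map is Lipschitz.

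Smooth compatible data are dense among such data. Indeed, first approximate by smooth data whose values match at the corners. Then correct the Taylor series of each boundary datum by adding $\zeta(t/\varepsilon)f(t)$, where $\zeta$ is a cutoff equal to $1$ near $0$, and $f$ is given by Borel's lemma and has $f(0)=0$. The correction is $O(\varepsilon^{1/2})$ in $H^1$.

The corresponding smooth solutions are bounded in $C([0,T];H^1)$ by the estimate just proved. Applying the local theorem on finitely many time steps shows that they converge in this space, and gives uniqueness and Lipschitz dependence.
\end{proof}

\section{The flux of mass}\label{fluxsec}

In this section we prove proposition \ref{flux}. Throughout, $\lambda=-1$, constants depend only on $L$ and $\beta$, and $N$ is large. Write $J=[t_0,t_1]$. We extend $q$ and $\Psi$ to all $t\in\R$ by making them constant for $t\le t_0$ and for $t\ge t_1$, so that $\Psi_t=1_JV\Psi$.

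\subsection{Transfer matrices along tilted lines}
Define
\begin{align*}
Z^\nu(t',t)&=\Psi(\nu,t',k)\Psi(\nu,t,k)^{-1},\qquad\nu=0,L,\\
w(t',t,k)&=\log\|\Psi(0,t',k)\Psi(L,t,k)^{-1}\|.
\end{align*}
The function $w$ is continuous, and it is subharmonic in $k\in\C$. All these matrices have determinant one. Each therefore has norm at least one, and has the same norm as its inverse.

Since $Q^*=-Q$, the Hermitian parts of $U$ and $V$ are
\begin{equation}\label{herm}
\eta\sigma_3\qquad\text{and}\qquad4\xi\eta\sigma_3+2i\eta Q.
\end{equation}
They do not involve $q_x$. The logarithm of the norm of a propagator is at most the integral of the norm of the Hermitian part of its generator. For $s>0$ let $\ell=\ell(t,s)$ be the length of $[t,t+s]\cap J$, so that $\int_\R\ell\,dt=s\tau$. Then
\begin{equation}\label{growth}
\begin{aligned}
0\le w(t,t,k)&\le\eta L,&&\eta\ge0,\\
\log\|Z^\nu(t+s,t)\|&\le(4\xi+2\beta)\eta\ell,&&k\in\overline{D_1}.
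\end{aligned}
\end{equation}

For $k\in\overline{D_1}$ put
\begin{gather*}
d_s(t,k)=4\xi\eta\ell-\log\|Z^0(t+s,t)\|,\\
v_s(t,k)=4\xi\eta\ell+w(t+s,t,k)-w(t,t,k),\qquad F_s(k)=\frac1s\int_\R v_s(t,k)\,dt.
\end{gather*}
Thus $d_s$ measures how far the growth of the eigenfunctions at $x=0$ falls short of its value for $q=0$. Since $|w(t+s,t,k)-w(t,t,k)|\le\log\|Z^0(t+s,t)\|$, we have
\begin{equation}\label{dv}
-2\beta\eta\ell\le d_s\le v_s\le(8\xi+2\beta)\eta\ell.
\end{equation}

We use the scales
\[
\kappa_j=2^j(32N/L)^{1/2},\qquad s_j=\frac L{80\kappa_j},
\]
and let $n$ be the least integer with $\kappa_n\ge N$. We may assume that $n\ge1$ and $\kappa_0\ge2\beta$. For $s\le s_0$, the function $v_s$ vanishes unless $t\in J'=[t_0-s_0,t_1]$, and $|J'|\le C\theta$.

The first lemma is a version of the Zakharov--Shabat trace formula. Let $\nabla^2$ be the Laplacian in $k$, let $\mathsf n_t=\frac1{2\pi}\nabla^2w(t,t,\cdot)$, which is a positive measure, and let
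\[
\delta(t,k)=\max\bigl(0,\ \eta L-w(t,t,k)-2N\eta|k|^{-2}\bigr).
\]

\begin{lemma}\label{tracelemma}
For every $t$,
\[
\int_{\C_+}\im z\,d\mathsf n_t(z)\le\frac N4,\qquad \int_{\C_+}\delta(t,k)\frac{\eta}{|k|^2}\,d\xi\,d\eta\le CN.
\]
\end{lemma}

\begin{proof}
The function $\eta L-w(t,t,k)$ is superharmonic in $\C_+$ and lies between $0$ and $\eta L$. By the Riesz decomposition it equals
\[
c_0\eta+\int_{\C_+}\mathcal G(k,z)\,d\mathsf n_t(z),\qquad \mathcal G(k,z)=\log\Bigl|\frac{k-\bar z}{k-z}\Bigr|\le\frac{2\eta\im z}{|k-z|^2},
\]
with $c_0\ge0$. At $k=i\eta$ it is at most $-\log|e^{ikL}X_{22}|=M/(2\eta)+O(\eta^{-2})$, by \eqref{dasy}. Thus $c_0=0$. Since $\eta\,\mathcal G(i\eta,z)\to2\im z$, Fatou's lemma gives the first bound.

The points $z$ with $|z|\le|k|/2$ or $|z|\ge2|k|$ have $|k-z|\ge|k|/2$. They contribute at most $2N\eta|k|^{-2}$ to the potential. Hence $\delta\le\int_{|k|/2<|z|<2|k|}\mathcal G\,d\mathsf n_t$, and it suffices to show that
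\[
\int_{k\in\C_+,\ |k|<2|z|}\eta\,\mathcal G(k,z)\,d\xi\,d\eta\le C|z|^2\im z.
\]
Where $|k-z|\ge\im z$, we have $\eta\le2|k-z|$, so $\eta\mathcal G\le8\im z$. On the remaining disc, $\eta\mathcal G\le2\im z\,\log(3\im z/|k-z|)$, whose integral is $O((\im z)^3)$.
\end{proof}

On $D_1$ write $k=re^{i\phi}$ and introduce
\[
dm=\sin2\phi\,d\phi\,\frac{dr}r,\qquad \mathcal E(k)=|k|\int_{J'}\bigl(e^{-\eta L/2}+\delta(t,k)\bigr)dt.
\]
Since $|k|\,dm\le2\eta|k|^{-2}d\xi\,d\eta$, lemma \ref{tracelemma} gives
\begin{equation}\label{Ebound}
\int_{D_1\cap\{|k|\ge1\}}\mathcal E\,dm\le C\theta N.
\end{equation}

\begin{lemma}\label{doubling}
If $0\le j\le n$, $k\in D_1$ and $\kappa_j/2\le|k|\le2\kappa_j$, then
\[
|F_{s_j}(k)|\le C\bigl(\theta N+\mathcal E(k)\bigr),\qquad |F_{s_j}(k)-F_{s_{j+1}}(k)|\le C\mathcal E(k).
\]
\end{lemma}

\begin{proof}
Let $s=s_j$. By \eqref{dv}, $F_s\ge-2\beta\eta\tau\ge-C\theta N$. For an upper bound, transport $\Psi$ along the segment $(L(1-\vartheta),t+\vartheta s)$, $0\le\vartheta\le1$. The generator is $-LU+s1_JV$. By \eqref{herm}, and because $\sigma_3$ and $Q$ anticommute, its Hermitian part has norm
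\[
\eta\bigl[(L-4\xi s1_J)^2+4s^21_J|q|^2\bigr]^{1/2}\le\eta(L-4\xi s1_J)+\frac{4\eta s^2}L1_J|q|^2.
\]
Here we used $4\xi s\le L/2$. Therefore
\[
v_s\le\eta L-w(t,t,k)+\frac{4\eta s^2}L\int_0^1(1_J|q|^2)\bigl(L(1-\vartheta),t+\vartheta s\bigr)\,d\vartheta.
\]
Integration over $t\in J'$ gives
\[
sF_s\le\int_{J'}\bigl(2N\eta|k|^{-2}+\delta\bigr)dt+4\eta s^2\tau N/L^2.
\]
Since $s$ is comparable to $1/|k|$, the first bound follows.

For the second bound let $s=s_{j+1}$, and put
\[
X=\Psi(0,t+s)\Psi(L,t+s)^{-1},\qquad Y_0=Z^0(t+2s,t+s),\qquad Y_L=Z^L(t+s,t).
\]
Then $F_{2s}-F_s=\frac1{2s}\int_\R\Omega\,dt$, where
\[
\Omega=v_{2s}(t,k)-v_s(t,k)-v_s(t+s,k)=\log\frac{\|Y_0XY_L\|\,\|X\|}{\|Y_0X\|\,\|XY_L\|}.
\]
If $t+s\notin J$, then $Y_0$ or $Y_L$ is the identity, and $\Omega=0$. It thus suffices to prove
\begin{equation}\label{Omega}
|\Omega|\le C\bigl(e^{-\eta L/2}+\delta(t+s,k)\bigr).
\end{equation}

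By \eqref{growth}, $\|Y_0\|,\|Y_L\|\le e^{\eta L/8}$. Hence $|\Omega|\le2\log\|Y_0\|\le\eta L/4$. This gives \eqref{Omega} if $\eta L\le2$ or $\delta(t+s,k)\ge\eta L/4$.

In the remaining case $\|X\|\ge e^{\eta L/2}$, because $2N|k|^{-2}\le L/4$. By the singular value decomposition, $X=\|X\|\,p\tilde p^{\,*}+X'$ with unit vectors $p,\tilde p$ and $\|X'\|=\|X\|^{-1}$. Since $|Y_0p|\ge\|Y_0\|^{-1}$ and $|Y_L^*\tilde p|\ge\|Y_L\|^{-1}$, we get
\[
\|Y_0XY_L\|=\|X\|\,|Y_0p|\,|Y_L^*\tilde p|\,(1+\epsilon),\qquad |\epsilon|\le\frac{\|Y_0\|^2\|Y_L\|^2}{\|X\|^2}\le e^{-\eta L/2}.
\]
The same formula holds with $Y_0$ or $Y_L$ replaced by $I$. The main factors cancel in $\Omega$, and \eqref{Omega} follows.
\end{proof}

Let $S_j=\{k\in D_1:\kappa_j\le|k|<\kappa_{j+1}\}$. Lemma \ref{doubling} and \eqref{Ebound} bound the integral of $F_{s_j}$ over each $S_j$ by $C\theta N$. Summing these bounds would cost a second logarithm in proposition \ref{flux}, and would not exclude blow-up. Subharmonicity removes this loss.

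\begin{lemma}\label{sum}
$\displaystyle\sum_{j=0}^{n-1}\int_{S_j}F_{s_j}\,dm\le C\theta N$.
\end{lemma}

\begin{proof}
Choose $0\le\chi\in C_c^\infty((1/2,2))$ such that the functions $\chi_j=\chi(r/\kappa_j)$, $j\in\mathbb Z$, sum to one. Put $\zeta_j=\chi_j\sin2\phi$. Then
\[
-\nabla^2\zeta_j\,d\xi\,d\eta=b_j\,dm,\qquad b_j=4\chi_j-(r\partial_r)^2\chi_j.
\]
The $b_j$ are uniformly bounded, and $b_j+b_{j+1}=4$ on $S_j$. The function $\zeta_j$ is nonnegative in $D_1$ and vanishes on $\partial D_1$, where its inner normal derivative is $2\chi_j/r$.

Since $w(t+s,t,\cdot)$ is subharmonic and $\xi\eta$ is harmonic, $\nabla^2v_s\ge-2\pi\mathsf n_t$. Green's formula, justified by mollifying $w$ in $k$, gives
\[
\int_{D_1}v_sb_j\,dm\le2\pi\int_{D_1}\zeta_j\,d\mathsf n_t+\int_{\partial D_1}v_s\frac{2\chi_j}r\,|dk|.
\]
We have $\zeta_j(z)\le4\chi_j\im z/\kappa_j$. On $\partial D_1$, \eqref{dv} gives $v_s\le2\beta\eta\ell$. Take $s=s_j$, integrate over $t\in J'$, and divide by $s_j$. The result is
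\[
\int_{D_1}F_{s_j}b_j\,dm\le C\int_{J'}\int_{D_1}\chi_j\im z\,d\mathsf n_t\,dt+C\kappa_j\tau.
\]
Now sum over $0\le j\le n$. By lemma \ref{tracelemma} and $\kappa_n<2N$, the right sides add up to at most $C\theta N$.

On $S_j$, $0\le j<n$, the integrands on the left add up to $4F_{s_j}+b_{j+1}(F_{s_{j+1}}-F_{s_j})$, which is $4F_{s_j}+O(\mathcal E)$ by lemma \ref{doubling}. On the two remaining shells $S_{-1}$ and $S_n$ they are $O(\theta N+\mathcal E)$, and each shell has $m$-measure $\log2$. The lemma follows from \eqref{Ebound}.
\end{proof}

\subsection{From the spectral bound to the boundary values}
Let
\[
G(t)=1_J\begin{pmatrix}0&ig_1\\ i\bar g_1&0\end{pmatrix},\qquad \partial_{t'}W(t',t)=G(t')W(t',t),\qquad W(t,t)=I.
\]
Then $W\in SU(2)$. Put
\[
\varpi(\varepsilon)=\int_\R\|W(t+\varepsilon,t)-I\|^2dt,\qquad \varepsilon_0=\frac L{320N}.
\]
Note that $\varepsilon_0\le s_n/2$ and $1/\varepsilon_0\ge2\kappa_0^2$.

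\begin{lemma}\label{besov}
For $0<\varepsilon\le\varepsilon_0$ we have $\varpi(\varepsilon)\le C\theta N\varepsilon\min(1,N^2\varepsilon)$.
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality gives $\varpi(\varepsilon)\le\varepsilon^2\|g_1\|_{L^2(J)}^2\le\beta\theta N^3\varepsilon^2$. We may therefore assume $\varepsilon\ge N^{-2}$. Let $J_\varepsilon=\{t:[t,t+\varepsilon]\subset J\}$. The points outside $J_\varepsilon$ contribute at most $8\varepsilon\le C\theta N\varepsilon$ to $\varpi$.

For $\im\mu>0$, let $P(t',t;\mu)$, $t'\ge t$, be the propagator of $G+\diag(0,2i\mu)$. It is a contraction. Hence
\[
\alpha_t(\mu)=P_{11}(t+\varepsilon,t;\mu)
\]
is analytic in the upper half-plane and satisfies $|\alpha_t|\le1$.

\emph{The modulus of $\alpha_t$.} If $P$ is any contraction of $\C^2$ and $u,u'$ are unit vectors with $|Pu-u'|\le\epsilon$, then
\begin{equation}\label{contraction}
1-|P_{11}|^2\le C\bigl(\epsilon+|u_2|^2+|u_2'|^2\bigr).
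\end{equation}
To see this, assume $\epsilon\le1$, and multiply $u$ and $u'$ by a common phase so that $u_1\ge0$. Then $|u-e_1|\le\sqrt2|u_2|$, where $e_1=(1,0)^{\mathsf T}$. With $H=(I-P^*P)^{1/2}$ we have $|Hu|^2\le2\epsilon$, so $|He_1|\le\sqrt{2\epsilon}+\sqrt2|u_2|$. Also $|P_{21}|\le|u_2'|+\epsilon+\sqrt2|u_2|$. Since $1-|P_{11}|^2=|He_1|^2+|P_{21}|^2$, we obtain \eqref{contraction}.

Let $k\in S_j$ with $0\le j<n$ and $\pi/8\le\phi\le3\pi/8$. Put $\mu=2k^2$ and $s=s_j$, and assume $|\mu|\ge1/\varepsilon$. Then $\im\mu=4\xi\eta\ge1/(\sqrt2\varepsilon)$. Fix $t'$ and consider the window $J_{t'}=[t',t'+s]\cap J$, of length $\ell$. On it,
\[
V(0,t,k)+i\mu I=G+\diag(0,2i\mu)+O(|k|).
\]
By the definition of $d_s$, the equation $\psi_t=(V(0,t,k)+i\mu I)\psi$ has a vector solution with $|\psi|=1$ at the left end of $J_{t'}$ and $|\psi|=e^{-d_s(t',k)}$ at the right end. With $u=\psi/|\psi|$ we have $\partial_t\log|\psi|=-2\im\mu\,|u_2|^2+O(|k|)$. Hence
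\begin{gather*}
2\im\mu\int_{J_{t'}}|u_2|^2dt\le d_s(t',k)+C|k|\ell,\\
u_t=\bigl(G+\diag(0,2i\mu)\bigr)u+O\bigl(\im\mu\,|u_2|^2+|k|\bigr).
\end{gather*}
For $[t,t+\varepsilon]\subset J_{t'}$, Duhamel's formula and \eqref{contraction} give
\[
1-|\alpha_t(\mu)|^2\le C\int_t^{t+\varepsilon}\bigl(\im\mu\,|u_2|^2+|k|\bigr)+C|u_2(t)|^2+C|u_2(t+\varepsilon)|^2.
\]
Since $\varepsilon\im\mu\ge1/\sqrt2$, the integral of the right side over these $t$ is at most $C\varepsilon(d_s(t',k)+C_1|k|\ell)$. We may take $C_1\ge2\beta$.

Now integrate over $t'$. Each $t\in J_\varepsilon$ is counted for a set of $t'$ of measure $s-\varepsilon\ge s/2$, and $d_s\le v_s$. Therefore
\begin{equation}\label{modulus}
\int_{J_\varepsilon}\bigl(1-|\alpha_t(2k^2)|^2\bigr)dt\le C\varepsilon\tilde F(k),\qquad \tilde F=F_{s_j}+C_1|k|\tau\ \text{ on }S_j.
\end{equation}
By \eqref{dv}, $\tilde F\ge0$ on all of $S_j$. Lemma \ref{sum} thus provides an angle $\phi\in[\pi/8,3\pi/8]$ for which
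\begin{equation}\label{ray}
\int_{\kappa_0}^{\kappa_n}\tilde F(re^{i\phi})\frac{dr}r\le C\theta N.
\end{equation}

\emph{The phase of $\alpha_t$.} Let $\mu_0=e^{2i\phi}/\varepsilon$ and $\mu_1=2\kappa_n^2e^{2i\phi}$, so that $2\kappa_0^2\le|\mu_0|\le|\mu_1|$. The Schwarz--Pick lemma gives
\[
|\partial_\mu\alpha_t|\le\frac{1-|\alpha_t|^2}{2\im\mu}.
\]
Integrating along the ray from $\mu_0$ to $\mu_1$ and using \eqref{modulus} and \eqref{ray}, we get
\[
\int_{J_\varepsilon}|\alpha_t(\mu_0)-\alpha_t(\mu_1)|\,dt\le C\varepsilon\theta N.
\]
The vector $p(t')=P(t',t;\mu)e_1$ satisfies $\dot p_1=ig_1p_2$ and $\dot p_2=2i\mu p_2+i\bar g_1p_1$, with $|p_1|\le1$. Young's inequality gives $\|p_2\|\le\|g_1\|/(2\im\mu)$ in $L^2(t,t+\varepsilon)$, and so
\[
|1-\alpha_t(\mu)|\le\frac{\|g_1\|^2_{L^2(t,t+\varepsilon)}}{2\im\mu}.
\]
Since $\im\mu_1\ge N^2$, the hypothesis on $g_1$ yields $\int_{J_\varepsilon}|1-\alpha_t(\mu_1)|\,dt\le C\varepsilon\theta N$. Consequently
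\begin{equation}\label{phase}
\int_{J_\varepsilon}|1-\alpha_t(\mu_0)|\,dt\le C\varepsilon\theta N.
\end{equation}

\emph{Passage to $\mu=0$.} Take $\mu=\mu_0$ in the definition of $p$. From $\partial_{t'}|p|^2=-4\im\mu_0\,|p_2|^2$ we get
\[
4\im\mu_0\int_t^{t+\varepsilon}|p_2|^2\le1-|\alpha_t(\mu_0)|^2\le2|1-\alpha_t(\mu_0)|.
\]
Duhamel's formula then gives
\[
|p(t+\varepsilon)-W(t+\varepsilon,t)e_1|^2\le4|\mu_0|^2\varepsilon\int_t^{t+\varepsilon}|p_2|^2\le C|1-\alpha_t(\mu_0)|.
\]
Moreover, $|p(t+\varepsilon)-e_1|^2\le2|1-\alpha_t(\mu_0)|$ because $|p|\le1$. For $W\in SU(2)$ we have $\|W-I\|=|We_1-e_1|$. Thus $\|W(t+\varepsilon,t)-I\|^2\le C|1-\alpha_t(\mu_0)|$, and \eqref{phase} completes the proof.
\end{proof}

\begin{proof}[Proof of proposition \ref{flux}]
Recall that $g_0$ has been extended by constants outside $J$. Let
\[
\Xi(\varepsilon)=\frac1\varepsilon\int_\R\bar g_0(t)\bigl(W(t+\varepsilon,t)-I\bigr)dt.
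\]
As $\varepsilon\to0$, the $(12)$ entry of $\Xi(\varepsilon)$ tends to $i\int_J\bar g_0g_1\,dt$. Since $W$ is unitary,
\[
\|\Xi(\varepsilon_0)\|\le2\beta(\tau+\varepsilon_0)/\varepsilon_0\le C\theta N.
\]
Write $W(t+2\varepsilon,t)=W_2W_1$, where $W_1=W(t+\varepsilon,t)$ and $W_2=W(t+2\varepsilon,t+\varepsilon)$. Then
\[
\Xi(2\varepsilon)-\Xi(\varepsilon)=\frac1{2\varepsilon}\int_\R\Bigl[\bar g_0(t)(W_2-I)(W_1-I)+\bigl(\bar g_0(t-\varepsilon)-\bar g_0(t)\bigr)(W_1-I)\Bigr]dt.
\]
The Cauchy--Schwarz inequality and the bounds on $g_0$ give
\[
\|\Xi(2\varepsilon)-\Xi(\varepsilon)\|\le\frac\beta{2\varepsilon}\varpi(\varepsilon)+\frac\beta2\varpi(\varepsilon)^{1/2}.
\]
Sum over $\varepsilon=2^{-j}\varepsilon_0$, $j\ge1$, and apply lemma \ref{besov}. There are $O(\log N)$ values of $\varepsilon$ above $N^{-2}$, and below $N^{-2}$ the bounds decay geometrically. The first terms therefore add up to at most $C\theta N\log N$. The second terms add up to at most $C\theta^{1/2}\le C\theta N$. This proves proposition \ref{flux}, and with it theorems \ref{global} and \ref{main}.
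\end{proof}

\appendix
\section{Smooth solutions}\label{smoothapp}

\begin{lemma}\label{smooth}
Let the Dirichlet or Neumann data be smooth and compatible. Suppose that there is $R\ge\max|q_0|$ such that $|q|\le R$ for every smooth solution on $[0,L]\times[0,T']$, $T'\le T$. Then there is a unique smooth solution on $[0,L]\times[0,T]$.
\end{lemma}

\begin{proof}
Uniqueness follows from Gronwall's inequality in $L^2$. Choose $f\in C_c^\infty(\C)$ with $f(q)=-2i\lambda|q|^2q$ for $|q|\le R+1$. It suffices to find a smooth solution of $q_t=iq_{xx}+f(q)$ with the given data, since by continuity its modulus cannot reach $R+1$.

Let $\tilde q(x,t)$ be a polynomial in $x$, with smooth coefficients, that satisfies the boundary conditions. Let $H$ be $\partial_x^2$ with the corresponding homogeneous conditions, and let $\mathcal D\subset H^2(0,L)$ be its domain. Then $v=q-\tilde q$ must solve
\[
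v_t=iHv+f(v+\tilde q)+r
\]
with $r$ smooth. We use a standard fact \cite[Chapter 4]{CH}. If the initial value lies in $\mathcal D$ and the forcing lies in $W^{1,1}(0,T;L^2)$, then the mild solution of the linear equation lies in
\[
\mathcal X=C([0,T];\mathcal D)\cap C^1([0,T];L^2),
\]
and its time derivative is the mild solution of the differentiated equation.

The nonlinearity is globally Lipschitz from $[0,T]\times L^2$ to $L^2$, so there is a unique mild solution $v$. Since $v(0)\in\mathcal D$, Gronwall's inequality applied to $v(t+\varepsilon)-v(t)$ shows that $v$ is Lipschitz with values in $L^2$. So is the forcing, and hence $v\in\mathcal X$.

Suppose that $\partial_t^jv\in\mathcal X$ for $j<n$. Then $z=\partial_t^nv$ is the mild solution of the real-linear equation
\[
z_t=iHz+f'(q)z+r_n.
\]
Here $r_n\in W^{1,\infty}(0,T;L^2)$, because it is a smooth function of $x$, $t$ and the $\partial_t^jq$, $j<n$, which are bounded and lie in $C^1([0,T];L^2)$. Compatibility gives $z(0)\in\mathcal D$. For $z\in\mathcal X$,
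\[
\|\partial_t(f'(q)z)\|_{L^2}\le C\bigl(\|q_t\|_{L^2}\|z\|_{L^\infty}+\|z_t\|_{L^2}\bigr)\le C\|z\|_{\mathcal X}.
\]
Duhamel's map is therefore a contraction in the norm of $\mathcal X$ on time intervals of a fixed small length. By uniqueness of mild solutions, $z\in\mathcal X$. Thus all time derivatives of $v$ lie in $\mathcal X$, and the equation gives smoothness in $x$.
\end{proof}

\end{document}
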